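# Invariant measures of the stochastic Coleman–Gurtin equation: regularity and sharp tails in every dimension and for every polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glatt-Holtz, Martinez and Nguyen proved that the stochastic Coleman–Gurtin equation with an exponentially decaying memory kernel has invariant measures, and that these are regular when $d\le3$ and the nonlinearity has degree $p<5$. We remove the restrictions on $d$ and $p$, and we replace exponential decay of the kernel by a finite second moment. We also show that, for nonzero noise, the tail of $\|u\|_\infty$ under every invariant measure lies between $ce^{-CR^{p+1}}$ and $Ce^{-cR^{p+1}}$. All bounds are uniform in the short-memory limit. The main tool is a substitute for the maximum principle.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain and $A=-\Delta$ the Dirichlet Laplacian, with orthonormal eigenfunctions $Ae_n=\gamma_ne_n$. Write $H^r=D(A^{r/2})$, and $\|\cdot\|$ for the $L^2$ norm. Fix $\kappa\in(0,1)$ and a cylindrical Wiener process $W$ on $L^2$. In Dafermos' history variables, the stochastic Coleman–Gurtin equation is

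$$
du=\Big[-\kappa Au-(1-\kappa)\int_0^\infty\mu(s)A\eta(s)\,ds+\varphi(u)\Big]dt+Q\,dW,\qquad \partial_t\eta=-\partial_s\eta+u,\quad \eta|_{s=0}=0. \tag{1.1}
$$

Put $\mathcal M^r=L^2_\mu(\mathbb R_+;H^{r+1})$. The phase space for $U=(u,\eta)$ is $\mathcal H=H^0\times\mathcal M^0$. We assume the following.

**(P)** $\varphi\in C^1(\mathbb R)$, $\varphi(0)=0$, and for some $p>1$ and $a\ge1$,
$$|\varphi(r)|\le a(1+|r|^p),\qquad r\varphi(r)\le a-a^{-1}|r|^{p+1},\qquad \varphi'(r)\le a .$$

**(Q)** $Q$ is bounded on $L^2$, $\sum_n\|Qe_n\|_{H^1}^2<\infty$, and $\sum_n|Qe_n|^2\in L^\infty(\mathcal O)$.

**(K)** $\mu\ge0$ is nonincreasing and integrable on $(0,\infty)$, and $\int_0^\infty(s+s^2)\mu(s)\,ds\le\Lambda$.

For higher regularity we use the following condition, where $m\ge1$ is an integer. For $m=1$ it follows from (P) and (Q).

**(R$_m$)** $\varphi\in C^{m-1}$, its derivatives up to order $m-1$ grow at most polynomially, $\varphi^{(i)}(0)=0$ for $2\le i\le2\lfloor m/2\rfloor-2$, and $\sum_n\|Qe_n\|_{H^m}^2<\infty$.

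### Known results

To my knowledge, the best result on (1.1) is that of Glatt-Holtz, Martinez and Nguyen [1, Theorems 1.1, 2.4, 2.5]. They assume (P), (Q) and $\mu'+\delta\mu\le0$ for some $\delta>0$.

- They prove that invariant measures exist and have Gaussian moments in $\mathcal H$.
- If also (R$_m$) holds with $m\geq 2$, **$d\le3$**, and $|\varphi'(r)|\le C(1+|r|^{p_1})$ with **$p_1<4$**, they prove that every invariant measure is carried by $H^{m+1}\times\mathcal M^m$. They obtain stretched exponential moments in $H^m\times\mathcal M^m$ and weighted second moments in $H^{m+1}$.

The companion paper [2] proves mixing when enough modes are forced and studies the short-memory limit. Li, Xu, Li and Caraballo [3] adapt the method of [1] to fractional diffusion with multiplicative noise, again assuming $\mu'+\delta\mu\le0$.

For the deterministic equation, under a weaker dissipativity condition, regular attractors were constructed for $d=3$ and $p\le5$ by Chekroun, Di Plinio, Glatt-Holtz and Pata [4]. Di Plinio [5] treats $d=2$ and all $p$. Both papers use exponentially decaying kernels.

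### The new result

**Theorem.** *Let $d\ge1$ and $p>1$ be arbitrary, and assume (P), (Q), (K).*

**(a)** *Equation (1.1) has an invariant probability measure on $\mathcal H$.*

*Every invariant probability measure $\nu$ has the following properties.*

**(b)** *$\nu$-almost surely $u\in C^\alpha(\overline{\mathcal O})$ for all $\alpha<1$, and*
$$\nu(\|u\|_\infty>R)\le Ce^{-cR^{p+1}}\qquad(R\ge0).$$

**(c)** *If $Q\neq0$, the exponent $p+1$ is sharp, even for the $L^2$ norm:*
$$\nu(\|u\|>R)\ge ce^{-CR^{p+1}}\qquad(R\ge0).$$

**(d)** *If (R$_m$) holds, then $\nu(H^{m+1}\times\mathcal M^m)=1$ and*
$$\int\exp\Big(\big(\|u\|_{H^{m+1}}+\|\eta\|_{\mathcal M^m}\big)^{c}\Big)\,d\nu\le C .$$

*The constants $c,C>0$ depend only on $\mathcal O,\kappa,\varphi,Q,\Lambda$, and in (d) on $m$.*

So the main theorem of [1] holds with both restrictions deleted, with stronger moment bounds, and for power-law kernels such as $\mu(s)=(1+s)^{-3-\varepsilon}$. For example, $\varphi(u)=u-u^7$ in $d=3$ and the Allen–Cahn nonlinearity in every dimension are covered. The condition $\int s^2\mu<\infty$ says exactly that the history $\eta(s)=su$ of a nonzero steady state belongs to the phase space.

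One feature of [1] is not extended. In its range, the bounds of [1] are uniform over all kernels with a given $\delta$, whatever their mass, whereas ours depend on $\Lambda$. Every such kernel satisfies (K) for some $\Lambda$. Under the usual normalization $\int s\mu=1$ one can take $\Lambda=1+2/\delta$. Also, the short-memory kernels $\varepsilon^{-2}\mu(s/\varepsilon)$, $\varepsilon\le1$, all satisfy (K) with the same $\Lambda$ as $\mu$.

### Method

The restrictions in [1] come from estimating $\|u\|_\infty$ by Sobolev norms. We argue pointwise in $x$ instead.

We construct a weight $\rho$ on the past for which the memory operator is coercive (§3). The $\rho$-average of the potential energy density is then a subsolution of an ordinary heat equation (§4). This is applied at a time scale at which the kernel has little mass, and such a scale exists by pigeonholing. The outcome is an $L^\infty$ bound that is uniform in time and in the kernel (§6).

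Two ideas are borrowed. We pass to invariant measures through a controlled copy of the equation, as in [1, 6], although our control is different. Mollifying at a scale fixed by the size of the solution, before using a maximum principle, follows the work of Moinat and Weber [7] on equations without memory.

## 2. Preliminaries

Functions of time are extended by zero to $t<0$, and $*$ denotes convolution in time. Constants depend on $\mu$ only through $\Lambda$.

### The Laplacian

For each $\vartheta<\pi/2$, the operators $e^{-zA}$ are uniformly bounded on $L^\infty$ for $|\arg z|\le\vartheta$. This follows from the complex-time Gaussian bounds [8, §3.4]. Also,
$$\|\nabla v\|_\infty^2\le C\|v\|_\infty\|Av\|_\infty$$
for $v\in D(A)$ with $Av\in L^\infty$ [9, Lemma A.2]. Consequently, for $t>0$ and $|\arg\zeta|\le\vartheta<\pi$,

$$
t^{1/2}\|\nabla e^{-tA}h\|_\infty+|\zeta|\,\|(\zeta+A)^{-1}h\|_\infty+|\zeta|^{1/2}\|\nabla(\zeta+A)^{-1}h\|_\infty\le C_\vartheta\|h\|_\infty. \tag{2.1}
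$$

### The kernel

Set
$$k(s)=(1-\kappa)\int_s^\infty\mu,\qquad Bh=\kappa h+k*h,\qquad b(\omega)=\kappa+\int_0^\infty k(s)e^{-i\omega s}ds .$$
The function $k$ is bounded, convex and nonincreasing, with $\int k\le\Lambda$. Hence $k(s)=\int(r-s)_+\,\pi(dr)$ for a positive measure $\pi$ with $\int r^2\pi(dr)\le2\Lambda$. This gives
$$b(\omega)=\kappa+\int r^2\chi(r\omega)\,\pi(dr),\qquad \chi(\omega)=\frac{1-i\omega-e^{-i\omega}}{\omega^2}.$$
Here $\operatorname{Re}\chi\ge0$, and $\omega^j\chi^{(j)}$ is bounded for $j\le2$. Therefore

$$
\operatorname{Re}b\ge\kappa,\qquad |b|+|\omega b'|+|\omega^2b''|\le C\qquad(\omega\ne0), \tag{2.2}
$$

and Plancherel's theorem gives

$$
\int_0^Th\,(k*h)\,dt\ge0\qquad\text{for }h\in L^2(0,T). \tag{2.3}
$$

On bounded time intervals $B$ is invertible, and $B^{-1}-\kappa^{-1}$ is convolution with a bounded kernel.

### Solutions

For initial data $U_0=(u_0,\eta_0)$, the second equation in (1.1) means

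$$
\eta(t,s)=\int_0^su(t-r)\,dr+\mathbf 1_{s>t}\,\eta_0(s-t). \tag{2.4}
$$

The first equation becomes

$$
du+A(Bu+\xi)\,dt=\varphi(u)\,dt+Q\,dW,\qquad \xi(t)=(1-\kappa)\int_0^\infty\mu(s+t)\eta_0(s)\,ds. \tag{2.5}
$$

Since $\mu$ is nonincreasing, $\|\xi(t)\|_{H^1}^2\le k(t)\|\eta_0\|_{\mathcal M^0}^2$. Thus $\int_0^\infty\|\xi\|_{H^1}^2\le\Lambda\|\eta_0\|^2_{\mathcal M^0}$.

Equation (2.5) has a unique adapted solution with paths in
$$C([0,T];L^2)\cap L^2(0,T;H^1)\cap L^{p+1}((0,T)\times\mathcal O).$$
To see this, replace $k*u$ by $k*v$ for a given adapted $v$ and solve the resulting standard monotone SPDE [10]. By the energy inequality, $v\mapsto u$ is a contraction for the norm $(\mathbb E\int_0^Te^{-2\gamma t}\|v\|_{H^1}^2dt)^{1/2}$ once $\gamma\ge a$ and $\int ke^{-\gamma s}ds<\kappa$.

By (2.3), the bound $\varphi'\le a$ and Gronwall's lemma, $U(t)$ is pathwise Lipschitz in $U_0$. So (1.1) defines a Feller Markov semigroup.

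Itô's formula, (2.3) and (P) give, for deterministic $U_0$,

$$
\mathbb E\int_0^T\|u\|_{H^1}^2dt\le C(\|U_0\|_{\mathcal H}^2+T). \tag{2.6}
$$

In the same way, if $y$ belongs to the above class and $\partial_ty+A(By+\xi)=h$, with $y(0)=u_0$, $h\in L^{(p+1)/p}$ and $yh\le0$, then

$$
\int_0^T\|y\|_{H^1}^2dt\le C\|U_0\|_{\mathcal H}^2 . \tag{2.7}
$$

For an invariant measure $\nu$, write $[X]_q=\|X\|_{L^q(\nu)}$. The *stationary solution* is the solution with $U_0\sim\nu$ independent of $W$.

**Lemma 1.** *Every invariant $\nu$ satisfies $\int\|U\|_{\mathcal H}^2\,d\nu\le C$. For $q\ge2$ and $r\ge0$,*
$$
\big[\|\eta\|_{\mathcal M^r}\big]_q\le\Lambda^{1/2}\big[\|u\|_{H^{r+1}}\big]_q,\qquad \Big[\int_0^\infty\mu(s)\|\eta(s)\|\,ds\Big]_q\le\Lambda\big[\|u\|\big]_q. \tag{2.8}
$$

*Proof.* For the stationary solution and $s\le t$, formula (2.4) bounds the $L^q(\Omega;H^j)$ norm of $\eta(t,s)$ by $s[\|u\|_{H^j}]_q$. Minkowski's inequality gives (2.8) with the $s$-integrals restricted to $(0,t)$. The law of $\eta(t)$ does not depend on $t$, so we may let $t\to\infty$.

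Next, invariance, Jensen's inequality and (2.6) give
$$\int\min(N,\|u\|_{H^1}^2)\,d\nu\le\int\min\big(N,\,C+C\|U\|_{\mathcal H}^2/T\big)\,d\nu .$$
Let $T\to\infty$ and then $N\to\infty$, and apply (2.8). ∎

## 3. A weight adapted to the memory

**Lemma 2.** *There is a function $\rho\ge0$ on $[0,\infty)$ with $k\le C\rho$ and $\int\rho\le C$ such that, for every real $h\in L^2(0,T)$ and at every time in $[0,T]$,*
$$
\rho*(h\,Bh)\ge\tfrac\kappa2\,\rho*h^2,\qquad c\,\rho*h^2\le\rho*(Bh)^2\le C\,\rho*h^2. \tag{3.1}
$$

*Proof.* Put $\theta=\kappa^2/(4\Lambda)$ and $I(s)=\int_0^sk$. Let $\rho$ be the unique continuous solution of the Volterra equation

$$
(\theta+I)\rho=k+k*\rho. \tag{3.2}
$$

Its Neumann series shows that $\rho\ge0$. Hence $k+k*\rho\le(\theta+\Lambda)\rho$.

*The weight is nonincreasing.* Let $r\in L^1_{\rm loc}$ solve
$$(\theta+I(s))\,r(s)=-k'(s)+\int_0^s\big[k(s-\sigma)-k(s)\big]r(\sigma)\,d\sigma .$$
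The source and the kernel are nonnegative, so $r\ge0$. The function $k(0)/\theta-\int_0^sr$ satisfies (3.2) at $s=0$, and it satisfies the derivative of (3.2). So it equals $\rho$.

*The weight is integrable.* Let $P(S)=\int_0^S\rho$. Integrating (3.2) gives
$$\theta P(S)\le\Lambda+I(S)P(S)-\int_0^SI\rho=\Lambda+\int_0^SkP .$$
By Gronwall's lemma, $P\le(\Lambda/\theta)e^{\Lambda/\theta}$. In particular $\rho(s)=\int_s^\infty r$.

*Coercivity.* Fix $t$ and put $H(s)=h(t-s)$ for $s\ge0$. Then
$$\rho*\big(h\,(k*h)\big)(t)=\iint_{0<\sigma<s}\rho(\sigma)k(s-\sigma)H(\sigma)H(s)\,d\sigma\,ds .$$
Split $\rho(\sigma)=\rho(s)+(\rho(\sigma)-\rho(s))$. The first part contributes
$$\int_0^\infty r(S)\int_0^SH\,(k*H)\,ds\,dS,$$
which is nonnegative by (2.3). For the second part we have $0\le\rho(\sigma)-\rho(s)\le\rho(\sigma)$, and (3.2) gives
$$\int_0^s(\rho(\sigma)-\rho(s))k(s-\sigma)\,d\sigma=(k*\rho-I\rho)(s)\le\theta\rho(s).$$
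By Cauchy–Schwarz, the second part has absolute value at most
$$\Big(\Lambda\int\rho H^2\Big)^{1/2}\Big(\theta\int\rho H^2\Big)^{1/2}=\frac\kappa2\int\rho H^2 .$$
This proves the first inequality in (3.1). The second follows from it by Cauchy–Schwarz. The third follows from $(k*h)^2\le\Lambda\,k*h^2$ and $k*\rho\le C\rho$. ∎

## 4. A substitute for the maximum principle

Let $\mathcal W_T$ be the space of continuous functions on $[0,T]\times\overline{\mathcal O}$ that vanish at $t=0$ and on $\partial\mathcal O$, and satisfy $\partial_tw,\nabla^2w\in L^q$ for all $q<\infty$. It is stable under time convolution with integrable kernels. For $\lambda\ge1$ and $\beta\in[\kappa,\kappa+\Lambda]$ put
$$L=\lambda^{-1}(\beta^{-1}\partial_t-\Delta).$$

We use the classical maximum principle in the following form. If $E\in\mathcal W_T$, $\ell\ge0$, and $LE\le0$ a.e. on $\{E>\ell\}$, then $E\le\ell$. This is proved by testing with $(E-\ell)_+$.

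**Lemma 3.** *Let $f$ be Lipschitz and nondecreasing, with $f(0)=0$ and*
$$a_1^{-1}\min(|r|,1)^p\le|f(r)|\le a_1 .$$
*There is $\varepsilon_0=\varepsilon_0(\mathcal O,\kappa,\Lambda,p,a_1)>0$ with the following property. If $w\in\mathcal W_T$, $|w|\le1$, and*
$$BLw+f(w+\zeta)=g,\qquad |\zeta|,|g|\le\varepsilon\le\varepsilon_0\quad\text{a.e.},$$
*then $|w|\le\frac12$.*

It is essential that $\varepsilon_0$ does not depend on $T$, $\lambda$, $\beta$ or the Lipschitz constant of $f$. Steps 1, 4 and 5 below contain the main idea. Steps 2 and 3 remove the shift $\zeta$.

*Proof.* **Step 1: a subsolution.** Let $\Phi$ be convex, with $\Phi'$ Lipschitz and $\Phi(0)=\Phi'(0)=0$. We claim that every $v\in\mathcal W_T$ satisfies

$$
L\big(\rho*\Phi(v)\big)+c\,\rho*\Phi'(v)^2\le C\,\rho*\big(BLv+\Phi'(v)\big)^2. \tag{4.1}
$$

Put $h=Lv$ and $J=Bh+\Phi'(v)$. By convexity,
$$L\Phi(v)\le\Phi'(v)h=Jh-h\,Bh .$$
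Convolve with $\rho$ and apply (3.1) at each point $x$:
$$L(\rho*\Phi(v))\le\kappa^{-1}\rho*J^2-\tfrac\kappa4\,\rho*h^2 .$$
Also $\rho*\Phi'(v)^2\le2\rho*J^2+C\rho*h^2$ by (3.1). Together these give (4.1).

**Step 2: an unshifted equation.** Let $\tilde w\in\mathcal W_T$ solve
$$BL\tilde w+f(\tilde w)+\tilde w=w .$$
After applying $B^{-1}$, this is a heat equation with a causal, globally Lipschitz right-hand side. So $\tilde w$ exists by Picard iteration and $L^q$ parabolic regularity.

Apply (4.1) to $\tilde w$ with $\Phi(r)=r^2/2$. Since $w-f(\tilde w)$ is bounded, the maximum principle gives $\rho*\tilde w^2\le C$.

Put $y=\tilde w-w$ and $N=(\rho*y^2)^{1/2}$. Then $N\le C$ and

$$
BLy+y=f(w+\zeta)-f(\tilde w)-g. \tag{4.2}
$$

By (3.1), it follows that $\rho*(Ly+y)^2\le C$.

Let $\omega$ be a bounded function on $[0,\infty)$ with $\int\rho\,\omega^2\le1$, and put $y_\omega=(\rho\omega)*y$. Then $|Ly_\omega+y_\omega|\le C$. Duhamel's formula and (2.1) give
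$$|\nabla y_\omega|\le C\beta\lambda\int_0^\infty e^{-\beta\lambda s}(\beta s)^{-1/2}ds\le C\sqrt\lambda .$$
Since $N=\sup_\omega y_\omega$, the function $N(t,\cdot)$, extended by zero, is $C\sqrt\lambda$-Lipschitz on $\mathbb R^d$.

**Step 3: $N$ is small.** Multiply (4.2) by $y$. Monotonicity gives $(f(w+\zeta)-f(\tilde w))(y-\zeta)\le0$, so

$$
y\,BLy+\tfrac12y^2\le C\varepsilon. \tag{4.3}
$$

For an absolutely continuous function $h$ vanishing for $t\le0$, integration by parts gives

$$
B\partial_th(t)=\kappa\,\partial_th(t)+\int_0^\infty|k'(s)|\big(h(t)-h(t-s)\big)ds. \tag{4.4}
$$

This yields the standard convexity inequality $y\,B\partial_ty\ge\frac12B\partial_t(y^2)$.

Fix $x_0\in\mathcal O$. Put $\psi(x)=e^{-\delta\sqrt\lambda|x-x_0|}$, with $\delta>0$ to be chosen, and $Y(t)=\int\psi N^2dx$. Then $Y$ is $C^1$. Integration by parts and (3.1) give
$$
-\int\psi\,\rho*(y\,B\Delta y)\ge\int\psi\Big[\tfrac\kappa2\,\rho*|\nabla y|^2-C\delta\sqrt\lambda\,N\,(\rho*|\nabla y|^2)^{1/2}\Big]\ge-C\delta^2\lambda Y .
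$$
Fix $\delta$ so that $C\delta^2\le\frac14$. Convolving (4.3) with $\rho$ and integrating against $\psi$, we obtain
$$\frac1{2\beta\lambda}BY'+\frac14Y\le C\varepsilon\lambda^{-d/2}.$$
At a positive maximum of $Y$ on $[0,T]$, formula (4.4) shows that $BY'\ge0$. Hence $Y\le C\varepsilon\lambda^{-d/2}$.

Let $n=N(t,x_0)\le C$. By Step 2, $N(t,\cdot)\ge n/2$ on the ball of radius $cn/\sqrt\lambda$ about $x_0$, and $\psi\ge c$ there. Thus $n^{d+2}\le C\varepsilon$, that is,

$$
N\le C\varepsilon^{1/(d+2)}\quad\text{everywhere}. \tag{4.5}
$$

**Step 4: the memory term is small.** Apply (4.1) to $\tilde w$ with $\Phi'=f$, and put $E=\rho*\Phi(\tilde w)$. Since $0\le\Phi(r)\le rf(r)$ and $\rho*\tilde w^2\le C$, we have $E^2\le C\rho*f(\tilde w)^2$. Hence
$$LE+cE^2\le CN^2 .$$
The maximum principle and (4.5) give $E\le C\varepsilon^{1/(d+2)}$.

The lower bound on $|f|$ implies $|r|\le C(\Phi(r)+\Phi(r)^{1/(p+1)})$. Therefore, for small $\varepsilon_0$,
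$$|k*w|\le C\rho*(|\tilde w|+|y|)\le C\big(E+E^{1/(p+1)}+N\big)\le\kappa/8 .$$

**Step 5: conclusion.** The function $V=Bw\in\mathcal W_T$ satisfies $LV=g-f(w+\zeta)$ and $|V-\kappa w|\le\kappa/8$. On $\{V>3\kappa/8\}$ we have $w>1/4$. So, for small $\varepsilon_0$,
$$LV\le\varepsilon_0-a_1^{-1}8^{-p}\le0$$
on that set. Hence $V\le3\kappa/8$, and so $w\le1/2$. The lower bound is proved in the same way. ∎

## 5. The linear equation

For $\lambda\ge1$, let $g_n$ solve $g_n'+\lambda g_n+\gamma_nBg_n=0$ for $t>0$, with $g_n(0)=1$. By (2.3),

$$
|g_n|\le1,\qquad(\lambda+\kappa\gamma_n)\int_0^\infty g_n^2\le\tfrac12. \tag{5.1}
$$

Define
$$G_\lambda(t)e_n=g_n(t)e_n,\qquad z_\lambda(t)=\int_0^tG_\lambda(t-s)Q\,dW(s).$$
The solution of $dv+(\lambda v+ABv)\,dt=h\,dt+Q\,dW$ with $v(0)=0$ is $G_\lambda*h+z_\lambda$.

For $0\le\alpha<1$, let $|\cdot|_\alpha$ denote the operator norm from $L^\infty$ to the functions in $C^\alpha(\overline{\mathcal O})$ that vanish on $\partial\mathcal O$. Constants may depend on $\alpha$. The next proof is the usual one for 2-regular kernels (cf. [11, §3]); we include it to track uniformity.

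**Lemma 4.** *For $\lambda\ge1$, $T\ge2$ and $\tau>0$,*
$$
\int_0^\infty|G_\lambda|_\alpha^2\,dt\le C\lambda^{\alpha-1},\qquad\int_0^T|G_\lambda|_\alpha\,dt\le C\log T, \tag{5.2}
$$
$$
\int_{\mathbb R}|G_\lambda(t+\tau)-G_\lambda(t)|_0\,dt\le C\sqrt{\tau/\lambda},\qquad\int_{\mathbb R}|G_\lambda(t+\tau)-G_\lambda(t)|_0^2\,dt\le C\sqrt\tau. \tag{5.3}
$$
*The field $z_\lambda$ has a continuous version. There are $R_0,c_1>0$ such that, for $R\ge R_0$ and $t\ge0$,*
$$
\mathbb P\Big(\sup_{[0,T]\times\mathcal O}|z_\lambda|>R\Big)\le2Te^{-c_1\lambda R^2},\qquad\mathbb P\big(\|z_\lambda(t)\|_{C^\alpha}>R\big)\le Ce^{-cR^2}. \tag{5.4}
$$

*Proof.* The Fourier transform of $G_\lambda$ is $S(\omega)=(\lambda+i\omega+b(\omega)A)^{-1}$. By (2.2), the number $(\lambda+i\omega)/b$ lies in a fixed sector $|\arg\zeta|\le\vartheta<\pi$. So (2.1) gives
$$|S|_\alpha\le C(\lambda+|\omega|)^{-1+\alpha/2},\qquad\|AS\|_{L^\infty\to L^\infty}\le C .$$
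We have
$$S'=-S(i+b'A)S,\qquad S''=2S[(i+b'A)S]^2-Sb''AS .$$
By (2.2), $\omega S'$ and $\omega^2S''$ therefore satisfy the same bound as $S$.

Decompose $G_\lambda=\sum_{N\in2^{\mathbb Z}}G^N$ with a smooth dyadic partition of unity, so that $G^N$ has frequencies $|\omega|\sim N$. Two integrations by parts give
$$|G^N(t)|_\alpha+N^{-1}|\partial_tG^N(t)|_\alpha\le\frac{CN(\lambda+N)^{-1+\alpha/2}}{(1+N|t|)^2}.$$
The $L^2$ and $L^1$ norms in (5.2) are thus at most constant multiples of
$$\sum_N\frac{N^{1/2}}{(\lambda+N)^{1-\alpha/2}}\qquad\text{and}\qquad\sum_N\frac{\min(1,NT)}{(1+N)^{1/2}}.$$
The $L^1$ and $L^2$ norms in (5.3) are at most constant multiples of
$$\sum_N\frac{(N\tau)^{1/2}}{\lambda+N}\qquad\text{and}\qquad\sum_N\frac{(N\tau)^{1/4}N^{1/2}}{1+N}.$$
Summing proves (5.2) and (5.3).

By (Q), the operator $Q$ is bounded from $L^2$ to $L^\infty$. Hence $\sum_n\ell(Qe_n)^2\le C\|\ell\|^2$ for every $\ell\in(L^\infty)^*$. Itô's isometry now gives, for every $\alpha<1$,
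$$\mathbb E\,z_\lambda(t,x)^2\le C/\lambda,\qquad\mathbb E|z_\lambda(t,x)-z_\lambda(t',x')|^2\le C\big(|t-t'|^{1/2}+|x-x'|^{2\alpha}\big).$$
The field is Gaussian, so Kolmogorov's criterion gives a continuous version with
$$\mathbb E\sup_{[j,j+1]\times\mathcal O}|z_\lambda|+\mathbb E\|z_\lambda(t)\|_{C^\alpha}\le C$$
uniformly in $j,t,\lambda$. The Borell–TIS Gaussian concentration inequality and a union bound over $j$ give (5.4). ∎

## 6. An $L^\infty$ bound uniform in time

The following proposition is deterministic.

**Proposition 5.** *Let $R\ge1$, $\lambda=R^{p-1}$ and $T<\infty$. Let $z$ be continuous on $[0,T]\times\overline{\mathcal O}$ with $|z|\le R$. Let $\Gamma(t,x,r)$ be measurable and uniformly Lipschitz in $r$, with $|\Gamma|\le a_2(1+|r|)$. Then the equation*
$$u=z+G_\lambda*\big[\lambda u+\varphi(u)+\Gamma(\cdot,\cdot,u)\big]$$
*has a continuous solution on $[0,T]\times\overline{\mathcal O}$, and $|u|\le C_*R$, where $C_*=C_*(\mathcal O,\kappa,\Lambda,p,a,a_2)$.*

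*Proof.* By (5.2), (5.3) and the contraction principle, a continuous solution exists locally and continues for as long as it stays bounded. Put $v=u-z$ and $f_0(r)=(a+1)r-\varphi(r)$. Then $f_0'\ge1$ and $|f_0(r)|\ge a^{-1}|r|^p$. Moreover $v(0)=0$ and

$$
\partial_tv+ABv+f_0(u)=g_0:=\lambda z+(a+1)u+\Gamma. \tag{6.1}
$$

Let $\varepsilon\in(0,1)$ be a small constant, fixed at the end. The constants $C$ below do not depend on it.

**Choice of a level.** Put $D(\tau)=\tau^{-1}\int_0^\tau sk(s)\,ds$. By Fubini,
$$\int_0^\infty D(\tau)\,\frac{d\tau}\tau=\int_0^\infty k\le\Lambda .$$
Let $M_0=R\max(\varepsilon^{-1},\varepsilon^{-1/(p-1)})$. It follows that there is a level $M$ with

$$
M_0\le M\le M_0\exp\Big(\frac{\Lambda\varepsilon^{-3}}{p-1}\Big),\qquad D(\tau)\le\varepsilon^3\quad\text{for }\tau=\varepsilon^2M^{1-p}. \tag{6.2}
$$

It suffices to show that $\|v(t)\|_\infty$ never reaches $M$. Suppose it first does so at time $T_1$, and work on $[0,T_1]$. There $|u|\le2M$ and
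$$|g_0|\le R^p+CM\le C\varepsilon M^p .$$

**Continuity in time.** Put $\lambda_1=M^{p-1}$. By (6.1), $v=G_{\lambda_1}*[\lambda_1v-f_0(u)+g_0]$, and the bracket is bounded by $CM^p$. So (5.3) gives
$$|v(t)-v(t-s)|\le C\varepsilon M\qquad(0\le s\le\tau).$$
Fix a probability density $\phi\in C_c^\infty(0,1)$. Put $\phi_\tau=\tau^{-1}\phi(\cdot/\tau)$ and $w=M^{-1}\phi_\tau*v$. Then $|w|\le1$. Since $|z|\le\varepsilon M$,

$$
|w(t)-M^{-1}v(t)|+\sup_{0\le s\le\tau}|w(t)-M^{-1}u(t-s)|\le C\varepsilon. \tag{6.3}
$$

**The equation for $w$.** Let $f(r)=M^{-p}f_0(Mr)$ on $[-2,2]$, extended continuously by constants. It satisfies the hypotheses of Lemma 3 with $a_1=a_1(a,p)$. By (6.3) and the intermediate value theorem,
$$\phi_\tau*f(u/M)=f(w+\zeta)\qquad\text{with }|\zeta|\le C\varepsilon .$$
Mollifying (6.1) gives
$$\lambda_1^{-1}(\partial_tw+ABw)+f(w+\zeta)=M^{-p}\phi_\tau*g_0 .$$
Here $\partial_tw$ is bounded, hence so are $ABw$ and $Aw=B^{-1}ABw$. Elliptic regularity gives $w\in\mathcal W_{T_1}$.

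**Splitting the kernel.** Write $k=k_1+k_2$ with $k_2=\min(k,k(\tau))$, and put $\beta=\kappa+\int k_1$. The part $k_1$ is supported in $[0,\tau]$, so
$$\|k_1*\phi_\tau'-(\beta-\kappa)\phi_\tau'\|_{L^1}\le\|\phi_\tau''\|_{L^1}\int_0^\tau sk(s)\,ds\le CD(\tau)/\tau .$$
The part $k_2$ has total variation $2k(\tau)$ on $\mathbb R$, so
$$\|k_2*\phi_\tau'\|_{L^1}\le2k(\tau)\le4D(\tau)/\tau .$$
Since $\lambda_1\tau=\varepsilon^2$, the choice (6.2) gives $\lambda_1^{-1}|(B-\beta)\partial_tw|\le C\varepsilon$. With $L=\lambda_1^{-1}(\beta^{-1}\partial_t-\Delta)$ we therefore have
$$|BLw+f(w+\zeta)|=\big|M^{-p}\phi_\tau*g_0+(\beta\lambda_1)^{-1}(B-\beta)\partial_tw\big|\le C\varepsilon .$$

For small $\varepsilon$, Lemma 3 gives $|w|\le\frac12$. Then (6.3) gives $\|v(T_1)\|_\infty\le(\frac12+C\varepsilon)M<M$, a contradiction. ∎

We next show that every solution is shadowed by a bounded function.

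**Lemma 6.** *Let $u$ solve (2.5) with data $U_0$. Let $R\ge1$, $\lambda=R^{p-1}$, $T\ge2$ and $\alpha<1$. Almost surely on the event*
$$\Omega_{R,T}=\Big\{\sup_{[0,T]\times\mathcal O}|z_\lambda|\le R\Big\}$$
*there is a continuous function $\hat u$ on $[0,T]\times\overline{\mathcal O}$ with*
$$|\hat u|\le C_*R,\qquad\|\hat u(t)\|_{C^\alpha}\le\|z_\lambda(t)\|_{C^\alpha}+CR^p\log T,\qquad\int_0^T\|u-\hat u\|^2dt\le C\|U_0\|_{\mathcal H}^2 .$$

*Proof.* By (P), there is $\ell=\ell(a,p)$ such that
$$|s-r|>\ell(1+|r|)\quad\Longrightarrow\quad(s-r)(\varphi(s)-\varphi(r))\le0 .$$
Indeed, in this case $|s|\ge(\ell-1)(1+|r|)$ and $s-r$ has the sign of $s$. For large $\ell$, $\varphi(s)$ has the opposite sign and $|\varphi(s)|\ge|\varphi(r)|$.

Let $\sigma(s,r)$ be $s-r$ truncated to the interval $[-\ell(1+|r|),\ell(1+|r|)]$. Using $\varphi'\le a$ where the truncation is inactive, we get

$$
(s-r)\big(\varphi(s)-\varphi(r)-a\sigma(s,r)\big)\le0\qquad\text{for all }s,r. \tag{6.4}
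$$

Fix a sample point in $\Omega_{R,T}$. Let $\hat u$ be given by Proposition 5 with $z=z_\lambda$ and $\Gamma(t,x,r)=a\sigma(u(t,x),r)$. This gives the first bound, and the second follows from (5.2).

By (5.1) and (Q), $\hat u\in L^2(0,T;H^1)$ almost surely. The difference $y=u-\hat u$ satisfies
$$\partial_ty+A(By+\xi)=\varphi(u)-\varphi(\hat u)-a\sigma(u,\hat u),\qquad y(0)=u_0 .$$
The third bound follows from (6.4) and (2.7). ∎

## 7. Proof of the Theorem

### (a) Existence

Take $U_0=0$. By Lemma 6, $u=\hat u$ on $\Omega_{R,T}$. So by (5.4), $\sup_{[0,T]\times\mathcal O}|u|$ has all moments. In particular $\varphi(u)\in L^2(\Omega\times(0,T)\times\mathcal O)$.

Let $P_N$ be the projection onto $e_1,\dots,e_N$. Itô's formula for $\|P_Nu\|_{H^1}^2$ and (2.3) give
$$\kappa\,\mathbb E\int_0^T\|AP_Nu\|^2dt\le\mathbb E\int_0^T\langle\varphi(u),AP_Nu\rangle\,dt+CT .$$
Hence $u\in L^2(\Omega\times(0,T);H^2)$, and we may let $N\to\infty$. Since $\langle\varphi(u),Au\rangle\le a\|u\|_{H^1}^2$, estimate (2.6) gives
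$$\mathbb E\int_0^T\|u\|_{H^2}^2dt\le CT .$$

Let $\nu_T=T^{-1}\int_0^T\operatorname{Law}U(t)\,dt$. By (2.4), $\eta(t,0)=0$ and $\partial_s\eta(t,s)=u(t-s)$. Thus, for every $S$ and uniformly in $T$,
$$\int\big(\|u\|_{H^1}^2+\|\eta\|^2_{W^{1,2}(0,S;H^2)}\big)d\nu_T\le C_S,\qquad\int\!\!\int_S^\infty\mu\|\eta\|_{H^1}^2\,ds\,d\nu_T\le C\int_S^\infty s^2\mu\,ds .$$
The last quantity tends to zero as $S\to\infty$. The embeddings $H^1\subset L^2$ and $W^{1,2}(0,S;H^2)\subset C([0,S];H^1)$ are compact, and $\mu$ is integrable. So $(\nu_T)$ is tight in $\mathcal H$, and the Krylov–Bogoliubov theorem gives an invariant measure.

From now on $\nu$ is any invariant measure, and $u(t)$ is the stationary solution.

### (b) Boundedness and the upper tail

Fix $\alpha\in(0,1)$. For large $R$ put $\lambda=R^{p-1}$ and $T=\exp(c_1R^{p+1}/2)$. Let $\mathcal A_R$ be the closed set of functions in $L^2$ at distance at most $T^{-1/4}$ from the compact set
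$$\{v:\ \|v\|_\infty\le C_*R,\ \ \|v\|_{C^\alpha}\le C'R^{2p+1}\},$$
where $C'$ is a large constant.

By Lemma 6, on $\Omega_{R,T}$ we have $u(t)\in\mathcal A_R$ unless
$$\|z_\lambda(t)\|_{C^\alpha}>R^p\qquad\text{or}\qquad\|u(t)-\hat u(t)\|>T^{-1/4}.$$
The second alternative holds on a set of times of measure at most $CT^{1/2}\|U_0\|_{\mathcal H}^2$. Stationarity, (5.4) and Lemma 1 give
$$
\nu(u\notin\mathcal A_R)=\frac1T\,\mathbb E\big|\{t\in[0,T]:u(t)\notin\mathcal A_R\}\big|\le2Te^{-c_1R^{p+1}}+Ce^{-cR^{2p}}+CT^{-1/2}\le Ce^{-cR^{p+1}}.
$$

So, for large integers $N$, we have $u\in\bigcap_{n\ge N}\mathcal A_n$ outside a set of measure $Ce^{-cN^{p+1}}$. For such $u$ and every $n\ge N$, choose $v_n$ with
$$\|u-v_n\|\le e^{-c_1n^{p+1}/8},\qquad\|v_n\|_\infty\le C_*n,\qquad\|v_n\|_{C^\alpha}\le C'n^{2p+1}.$$
For $0\le\alpha'<\alpha$ there is $\vartheta>0$ with $\|v\|_{C^{\alpha'}}\le C\|v\|^\vartheta\|v\|_{C^\alpha}^{1-\vartheta}$. Hence
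$$\sum_{n\ge N}\|v_{n+1}-v_n\|_{C^{\alpha'}}\le C .$$
It follows that $u\in C^{\alpha'}$ and $\|u\|_\infty\le C_*N+C$. Taking $\alpha=\frac12$ gives the tail bound. Letting $N\to\infty$ and $\alpha',\alpha\uparrow1$ gives the Hölder regularity.

In particular,

$$
\big[\|u\|_\infty\big]_q\le Cq^{1/(p+1)}\qquad(q\ge2). \tag{7.1}
$$

### (c) The lower tail

Choose $n$ with $\sigma^2=\sum_j\langle Qe_j,e_n\rangle^2>0$. Put $X=\pm\langle u,e_n\rangle$, with the sign chosen so that $\nu(X\ge0)\ge\frac12$. By (1.1),
$$dX=Y\,dt+\sigma\,d\mathsf w$$
for a Brownian motion $\mathsf w$ and a function $Y=Y(u,\eta)$. By (P), (2.8) and (7.1), $[Y]_q\le Cq^{p/(p+1)}$.

For $\psi\in C_c^\infty(\mathbb R)$, take $\Psi$ with $\Psi'(x)=\int_{-\infty}^x\psi$. Itô's formula and stationarity give
$$\frac{\sigma^2}2\,\mathbb E\psi(X)=-\mathbb E\big(Y\Psi'(X)\big)=-\int\psi(r)\,\mathbb E\big(Y\mathbf 1_{X>r}\big)\,dr .$$
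So $X$ has the bounded density $-2\sigma^{-2}\mathbb E(Y\mathbf 1_{X>r})$. The function $\Theta(r)=\nu(X>r)$ is therefore Lipschitz. By Hölder's inequality, for a.e. $r$ and all $q\ge2$,
$$-\Theta'(r)\le Cq^{p/(p+1)}\,\Theta(r)^{1-1/q}.$$

Where $\Theta>0$, put $Z=2+\log(1/\Theta)$ and choose $q=Z(r)$. This gives $Z'\le CZ^{p/(p+1)}$. Since $Z(0)\le3$, we obtain $Z(r)\le C(1+r)^{p+1}$ for $r\ge0$. In particular $\Theta$ never reaches zero. As $\|u\|\ge X$, this proves (c).

### (d) Higher regularity

Call a function $X\ge0$ on $\mathcal H$ *tame* if $[X]_q\le Cq^C$ for all $q\ge2$. Sums, products and powers of tame functions are tame. A tame $X$ satisfies $\int\exp(X^c)\,d\nu\le C$ for small $c$. By (7.1), $\|u\|_\infty$ and $\|u\|$ are tame. By (2.8) and induction, it suffices to prove the following.

> If $0\le j\le m-1$ and $\|u\|_{H^j}$ is tame, then $\|u\|_{H^{j+2}}$ is tame.

**The nonlinearity.** Recall that $H^j$ consists of the $v\in W^{j,2}$ with $\Delta^iv=0$ on $\partial\mathcal O$ for $0\le2i<j$, and that the two norms are equivalent on $H^j$. We claim that

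$$
\|\varphi(v)\|_{H^j}\le C(1+\|v\|_\infty)^C(1+\|v\|_{H^j})\qquad\text{for }v\in H^j\cap L^\infty. \tag{7.2}
$$

For the $W^{j,2}$ norm this is the Gagliardo–Nirenberg–Moser composition estimate, which holds in every dimension. It remains to check the boundary conditions.

Suppose first that $v\in\bigcap_rH^r$, and let $2\le2i<j$. Then $\Delta^i\varphi(v)$ is the sum of $\varphi'(v)\Delta^iv$ and of terms containing a factor $\varphi^{(l)}(v)$ with $2\le l\le2i\le2\lfloor m/2\rfloor-2$. By (R$_m$), all these terms vanish on $\partial\mathcal O$. So does $\varphi(v)$ itself.

For general $v$, apply this to $e^{-tA}v$ and pass to a weak limit as $t\downarrow0$. This proves (7.2). Hence $\|h\|_{H^j}$ is tame, where $h=u+\varphi(u)$.

**The linear estimates.** Take $\lambda=1$ and let $S$ be as in the proof of Lemma 4. By the spectral theorem and (2.2), the operators $AS(\omega)$ and $\omega AS'(\omega)$ are uniformly bounded on $H^j$. The Mikhlin theorem for Hilbert-space-valued functions [12, Theorem 6.1.6] gives
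$$\|G_1*h\|_{L^q(0,T;H^{j+2})}\le Cq\,\|h\|_{L^q(0,T;H^j)}\qquad(q\ge2).$$
The factor $q$ is the usual one, obtained from the weak $(1,1)$ bound by interpolation and duality.

By (5.1),
$$\mathbb E\|z_1(t)\|_{H^{m+1}}^2\le C\sum_n\|Qe_n\|_{H^m}^2 .$$
Since $z_1(t)$ is Gaussian, its $L^q(\Omega;H^{m+1})$ norm is at most $C\sqrt q$. Therefore $\tilde u=G_1*h+z_1$ satisfies

$$
\Big(\frac1T\int_0^T\mathbb E\|\tilde u\|_{H^{j+2}}^q\,dt\Big)^{1/q}\le Cq^C\qquad\text{for all }T. \tag{7.3}
$$

**Passing to $\nu$.** The difference $y=u-\tilde u$ solves $\partial_ty+A(By+\xi)=-y$ with $y(0)=u_0$. Applying (2.7) to $P_Ny$ and letting $N\to\infty$, we get $\mathbb E\int_0^\infty\|y\|^2dt<\infty$ by Lemma 1.

The function $F_N(v)=\min(N,\|P_Nv\|_{H^{j+2}})^q$ is Lipschitz on $L^2$. Stationarity and (7.3) therefore give
$$\int F_N(u)\,d\nu=\lim_{T\to\infty}\frac1T\int_0^T\mathbb EF_N(\tilde u(t))\,dt\le(Cq^C)^q .$$
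Letting $N\to\infty$ shows that $\|u\|_{H^{j+2}}$ is tame. This completes the proof of the Theorem. ∎
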